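\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Spectral measures of discrete Schr\"odinger operators]
{On the inverse spectral problem and sum rules for discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The sum rules of Killip and Simon \cite{KS} and their general form \cite{NPVY} grew out of a theorem on Schr\"odinger operators \cite{DK}. In the discrete case, however, they tell which spectral measures occur only when the off--diagonal entries of the matrix may vary. We keep these entries equal to one. We prove that, up to a constant factor, every finite measure on $[-2,0)$ with infinite support is the negative part of the spectral measure of a discrete Schr\"odinger operator. The potential is square summable if and only if the measure satisfies the quasi--Szeg\"o condition. In particular, a square summable potential can have arbitrary singular spectrum in $[-2,0)$. On the way we prove Denisov--Rakhmanov and Killip--Simon theorems that use only one half of the spectrum. In all three theorems the length of the interval is sharp.
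\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diagonal perturbations of the Chebyshev matrix}
A real sequence $q=\{q_n\}_{n\ge0}$, the potential, defines the self--adjoint discrete Schr\"odinger operator $J=J_0+q$ in $l^2(\ZZ_+)$,
$$
(Ju)_n=u_{n-1}+q_nu_n+u_{n+1},\qquad u_{-1}=0.
$$
Its spectral measure $\sigma$ is given by
$$
r(z)=\langle (J-z)^{-1}e_0,e_0\rangle=\int\frac{d\sigma(x)}{x-z}.
$$
We also use finite and two sided matrices of this form. In each case $J^{(n)}$ denotes the restriction of $J$ to the sites $n,n+1,\dots$, and $r_n$ its resolvent function. Then
\begin{equation}\label{ric}
r_n(z)=\frac1{q_n-z-r_{n+1}(z)}.
\end{equation}

Every probability measure with compact infinite support is the spectral measure of a Jacobi matrix. Killip and Simon \cite{KS} proved that this matrix is a Hilbert--Schmidt perturbation of $J_0$ if and only if its essential spectrum is $[-2,2]$, its eigenvalues $x_k$ outside $[-2,2]$ satisfy $\sum(|x_k|-2)^{3/2}<\infty$, and
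$$
\int_{-2}^2\log\sigma'_{a.c.}(x)\sqrt{4-x^2}\,dx>-\infty .
$$
Nazarov, Peherstorfer, Volberg and Yuditskii \cite{NPVY} extended the underlying sum rule to all nonnegative polynomial weights. None of these conditions involves the singular part of $\sigma$ on $[-2,2]$, so for Jacobi matrices this part is arbitrary. For Schr\"odinger operators on $\RR_+$, inverse spectral theory leads to the same conclusion \cite{D1}, \cite{KS2}.

This reasoning fails for discrete Schr\"odinger operators. A measure comes from a potential only if all its Hankel determinants are equal to one, and such measures form a thin set \cite{Hur}. Particular spectral phenomena have therefore been produced by direct constructions, see e.g. \cite{NY}, \cite{Liu} for embedded eigenvalues. We know of no earlier theorem that allows one to prescribe the measure on an interval. We show that one half of the spectral measure can be prescribed, and that this half decides whether $q\in l^2$.

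\subsection{The sum rule for a finitely supported potential}\label{ss}
We recall the identities that we need in their two sided form, cf. \cite{KS}, \cite[Section 1 and Appendix]{NPVY}. Let $q$ be finitely supported on $\ZZ$, let $z=\zeta+1/\zeta$, $\zeta\in\DD$, and put
$$
\Delta(z)=\det (J-z)(J_0-z)^{-1}.
$$
This is a rational function of $\zeta$, and we normalize $\log\Delta(\infty)=0$. Let $u$ be the solution of $Ju=zu$ that equals $\zeta^n$ for large $n$. Write $u_j=A_n\zeta^j+B_n\zeta^{-j}$ for $j=n-1,n$. To the left of the support $A_n=\Delta$. Since $r_n=-u_n/u_{n-1}$,
$$
g_n:=\frac{r_n+\zeta}{r_n+\zeta^{-1}}=-\zeta^{2-2n}\frac{B_n}{A_n}.
$$
With $\kappa_n=q_n/\sqrt{z^2-4}$ the recurrence gives
\begin{equation}\label{schur}
g_n=\zeta^2\,\frac{g_{n+1}-\kappa_n(1-g_{n+1})}{1-\kappa_n(1-g_{n+1})},
\qquad
\Delta=\prod_n\bigl(1-\kappa_n(1-g_{n+1})\bigr).
\end{equation}

Let $x\in(-2,2)$, $\zeta=\zeta(x+i0)$, and let $d$ be the hyperbolic distance in $\CC_+$. We have $|A_n|^2-|B_n|^2=1$ and $|g_n|=\tanh\frac12d(r_n,-\zeta)$. Hence $|\Delta(x)|=\cosh\frac12d(r_n,-\zeta)\ge1$ for $n$ to the left of the support. For real $x$ each step of \eqref{ric} is an isometry. So, if $q$ vanishes outside $[m,n)$ and $w_m,\dots,w_n\in\CC_+$ is any solution of $w_k=1/(q_k-x-w_{k+1})$, then
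\begin{equation}\label{hyp}
2\log|\Delta(x)|\le d(w_m,-\zeta)+d(w_n,-\zeta).
\end{equation}

Let $X$ be the set of eigenvalues of $J$. Define a positive measure $\lambda$ by
$$
\lambda'(x)=\begin{cases}
\frac1\pi\sqrt{4-x^2}\,\log|\Delta(x)|,& |x|<2,\\
\sqrt{x^2-4}\ \#\{y\in X: y\ge x\},& x>2,\\
\sqrt{x^2-4}\ \#\{y\in X: y\le x\},& x<-2.
\end{cases}
$$
The Cauchy formula gives
\begin{equation}\label{cauchy}
\sqrt{z^2-4}\,\log\Delta(z)=-\sum q_n+\int\frac{d\lambda(x)}{x-z}.
\end{equation}
Substituting $\log\Delta=-\sum_{k\ge1}\tr(J^k-J_0^k)/(kz^k)$, we obtain the sum rules with the weights $1$, $x$ and $x^2$:
\begin{equation}\label{sum}
\begin{gathered}
\int d\lambda=\frac12\sum q_n^2,\qquad \int x\,d\lambda=\frac13\sum q_n^3,\\
\int x^2d\lambda=\frac12\sum(q_n+q_{n+1})^2+\frac14\sum q_n^4 .
\end{gathered}
\end{equation}
To separate the two halves of the spectrum we need a weight with a jump at the origin. The real part of \eqref{cauchy} at $z=iy$, $y>0$, is
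\begin{equation}\label{phi}
\phi(y):=\int\frac{x\,d\lambda(x)}{x^2+y^2}=\sum q_n-\sqrt{y^2+4}\,\arg\Delta(iy),
\end{equation}
and such a weight appears in
\begin{equation}\label{jump}
\int_0^\eta\phi(y)\,dy=\int\arctan\frac\eta x\,d\lambda(x).
\end{equation}

\subsection{Results}

\begin{theorem}[Main Theorem]\label{main}
Let $\nu$ be a finite positive measure on $[-2,0)$ with infinite support. There exist a potential $q$ on $\ZZ_+$ and a constant $c>0$ such that
\begin{equation}\label{goal}
\sigma=c\,\nu\quad\text{on}\quad(-\infty,0).
\end{equation}
Every potential satisfying \eqref{goal} has the following properties.
\begin{itemize}
\item[(a)] If $\nu$ is not singular, then $q$ is bounded.
\item[(b)] If $\nu'_{a.c.}>0$ a.e. on $[-2,0]$, then $q_n\to0$.
\item[(c)] $q\in l^2$ if and only if
\begin{equation}\label{sz}
\int_{-2}^0\log\nu'_{a.c.}(x)\sqrt{4-x^2}\,dx>-\infty .
\end{equation}
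\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Up to constant factors, the restrictions to $[-2,0)$ of the spectral measures of square summable potentials are exactly the finite measures satisfying \eqref{sz}. In particular, a multiple of any finite singular measure on $[-2,0)$ is the singular part of such a restriction. For $0<\epsilon<2$, a multiple of any finite measure on $[-2,-\epsilon)$ is the restriction to this interval of the spectral measure of a bounded potential.
\end{corollary}

Parts (b) and (c) follow from two direct theorems. Neither of them assumes anything about the positive spectrum.

\begin{theorem}\label{rakh}
Suppose that the essential spectrum of $J=J_0+q$ lies in $[-2,\infty)$ and that $\sigma'_{a.c.}>0$ a.e. on $[-2,0]$. Then $q_n\to0$.
\end{theorem}

\begin{theorem}\label{half}
A potential $q$ belongs to $l^2$ if and only if the spectrum of $J$ below $-2$ consists of isolated eigenvalues $x_k$ and
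\begin{equation}\label{halfks}
\sum_{x_k<-2}(|x_k|-2)^{3/2}<\infty,\qquad
\int_{-2}^0\log\sigma'_{a.c.}(x)\sqrt{4-x^2}\,dx>-\infty .
\end{equation}
\end{theorem}

The endpoint $0$ cannot be moved to the right in Theorem \ref{main}, or to the left in Theorems \ref{rakh} and \ref{half}; see the Appendix. We do not claim that $q$ and $c$ in \eqref{goal} are unique, and we do not prescribe eigenvalues below $-2$.

The closest predecessors of Theorem \ref{rakh} use both halves of the spectrum. Besides the Denisov--Rakhmanov Theorem \cite{D2}, it is known that $q_n\to0$ if the essential spectrum lies in $[-2,2]$ \cite{DHKS}, or if $\sigma'_{a.c.}>0$ a.e. on $[-2,2]$ \cite{R2}. For ergodic potentials the conclusion is related to the inequality of Deift and Simon for the rotation number \cite{DS}. Section \ref{s2} uses the classical symmetry of a pair of projections \cite{Ha}; Jacobi matrices that are sums of two involutions appear in \cite{DVZ}. Lemma \ref{pairs} is a variant of the change of signs used in \cite{DHKS}. Topological degree was applied to a different inverse eigenvalue problem by Landau \cite{La}.

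In addition to the theorem of Killip and Simon, we use the following two results.
\begin{itemize}
\item Simon and Spencer \cite{SS}: if $q$ is unbounded, then $\sigma$ is singular.
\item Remling \cite[Theorem 1.4]{R1}: let $q$ be bounded and $\sigma'_{a.c.}>0$ a.e. on a set $E$. Then every two sided pointwise limit of shifts $\{q_{n+n_j}\}_n$, $n_j\to\infty$, is reflectionless on $E$.
\end{itemize}
Reflectionless means that $r_n(x+i0)\overline{r^-_{n-1}(x+i0)}=1$ a.e. on $E$ for all $n$, where $r^-_{n-1}$ is the resolvent function of the restriction to the sites $n-1,n-2,\dots$.

\section{Lemma on two involutions and its consequences}\label{s2}

When $J\ge-2$, the whole measure $\lambda$ is controlled by its left half.

\begin{lemma}\label{inv}
Let $a_n>0$, $n\in\ZZ$, with $a_n=1$ for all but finitely many $n$. Let $q_n=a_n+1/a_{n+1}-2$. Then
\begin{equation}\label{key}
\sum q_n^2\le C\int_{-2}^0\frac{\log|\Delta(x)|}{\sqrt{x+2}}\,dx,
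\end{equation}
where $C$ depends only on an upper bound for $q$.
\end{lemma}

\begin{proof}
We have $J+2=\sum_n(a_n+1/a_n)E_n$, where $E_n$ is the rank one orthogonal projection that acts on the sites $n-1,n$ as
$$
\frac1{a_n+1/a_n}\begin{bmatrix}1/a_n&1\\1&a_n\end{bmatrix}.
$$
In particular $J\ge-2$. We claim that
\begin{equation}\label{argpos}
\arg\Delta(iy)\ge0,\qquad y>0.
\end{equation}

First replace $\ZZ$ by a long cycle of even length. Put
$$
U=2\sum_{n\ \rm even}E_n-1,\qquad W=2\sum_{n\ \rm odd}E_n-1 .
$$
These are involutions with zero trace, and $J\ge U+W$ because $a_n+1/a_n\ge2$. A word of odd length in $U,W$ reduces to an alternating word of odd length, which is conjugate to $U$ or to $W$. Hence all odd powers of $U+W$ have zero trace, and its spectrum is symmetric. So is the spectrum of $J_0$. By monotonicity of eigenvalues,
$$
\arg\frac{\det(J-iy)}{\det(J_0-iy)}=\tr\arctan\frac Jy-\tr\arctan\frac{J_0}y\ge0 .
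$$
The ratio equals $\det(1+q(J_0-iy)^{-1})$, a determinant of fixed size. As the cycle grows, it tends to $\Delta(iy)$ uniformly on every ray $y\ge y_0>0$. This proves \eqref{argpos}.

The measure $\lambda$ lives on $[-2,2+\sup q]$. Letting $z\uparrow-2$ in \eqref{cauchy} we get $\sum q_n=\int d\lambda/(x+2)$. Now \eqref{phi}, \eqref{argpos} and \eqref{jump} with $\eta=1$ give
$$
\int\arctan\frac1x\,d\lambda\le\int\frac{d\lambda}{x+2}.
$$
Since $\arctan(1/x)\ge1/(x+1)$ for $x>0$, it follows that
$$
\int_{x>0}\frac{d\lambda}{(x+1)(x+2)}\le\int_{-2}^0\Bigl(\frac\pi2+\frac1{x+2}\Bigr)d\lambda .
$$
Thus $\int d\lambda\le C\int_{-2}^0d\lambda/(x+2)$, and \eqref{key} follows from \eqref{sum}.
\end{proof}

\begin{proposition}\label{rigid}
Let $q$ be bounded on $\ZZ$. If $J\ge-2$ and $J$ is reflectionless on $(-2,0)$, then $q=0$.
\end{proposition}

\begin{proof}
For $z<-2$ all $r_n(z)$ are positive, and $1/r_n+r_{n+1}=q_n-z$. Hence the numbers $a_n=\lim_{z\uparrow-2}1/r_n(z)$ are bounded away from $0$ and $\infty$, and $q_n=a_n+1/a_{n+1}-2$. Replace $a_n$ by $1$ for $|n|>N$. Call the resulting potential $q^N$ and its determinant $\Delta_N$. The potentials $q^N$ are uniformly bounded, vanish outside $[-N-1,N]$, and agree with $q$ on $[-N,N-1]$.

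Put $r_n(z)=1/\overline{r^-_{n-1}(\bar z)}$ for $z\in\CC_-$. The boundary values from the two sides agree a.e. on $(-2,0)$. Morera's theorem, applied to the bounded function $(r_n-i)/(r_n+i)$, shows that $r_n$ becomes a holomorphic map of $G=\CC_+\cup(-2,0)\cup\CC_-$ into $\CC_+$. The points $r_n(i)$ stay in a compact subset of $\CC_+$. By the Schwarz--Pick lemma,
$$
d(r_n(x),i)\le C+C\log\frac1{|x|(x+2)},\qquad -2<x<0 .
$$
The same bound holds for $d(-\zeta,i)$. Apply \eqref{hyp} to $q^N$ with $w_k=r_k(x)$ for $|k|\le N$ and
$$
w_{-N-1}=\frac1{q^N_{-N-1}-x-r_{-N}(x)},\qquad w_{N+1}=q_N^N-x-\frac1{r_N(x)} .
$$
We get, uniformly in $N$,
\begin{equation}\label{dom}
0\le\log|\Delta_N(x)|\le C+C\log\frac1{|x|(x+2)} .
\end{equation}
By Lemma \ref{inv} the norms $\|q^N\|_{l^2}$ are bounded. Hence $q_n\to0$ as $n\to\pm\infty$.

It follows that $a_n\to1$. Indeed, any limit of distant shifts of $\{a_n\}$ is the sequence of ratios $u_{n-1}/u_n$ of a positive solution of $u_{n-1}+u_{n+1}=2u_n$ on $\ZZ$, and such a solution is constant. Also $r_n\to-\zeta$ in $\CC_+$, and then on $(-2,0)$ by normality in $G$. So $w_{-N-1}$ and $w_{N+1}$ tend to $-\zeta$, and $\log|\Delta_N(x)|\to0$ by \eqref{hyp}. Now \eqref{key}, \eqref{dom} and dominated convergence give $\|q^N\|_{l^2}\to0$. Hence $q=0$.
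\end{proof}

\begin{proof}[Proof of Theorem \ref{rakh}]
By the theorem of Simon and Spencer, $q$ is bounded. The spectrum of any two sided limit of its shifts lies in the essential spectrum of $J$, hence in $[-2,\infty)$. By Remling's theorem this limit is reflectionless on $(-2,0)$. By Proposition \ref{rigid} it vanishes.
\end{proof}

\section{The sum rule on one half of the spectrum}\label{s3}

Lemma \ref{inv} does not suffice for Theorem \ref{half}: its weight is too large at $-2$, and it allows no eigenvalues below $-2$. We need a second estimate, for potentials that nearly alternate in sign. In this section $\|\cdot\|$ is the $l^2$ norm.

\begin{lemma}\label{alt}
Let $q$ be finitely supported on $\ZZ$, $|q_n|\le1/2$, and put
$$
v_n=|q_n+q_{n+1}|+q_n^2+q_{n+1}^2 .
$$
For all $\eta,\epsilon\in(0,1)$,
$$
\int_0^\eta|\phi(y)|\,dy\le C(\eta+\epsilon)\|q\|^2+C_\epsilon\|q\|\,\|v\|,
$$
where $C$ is absolute and $C_\epsilon$ depends only on $\epsilon$.
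\end{lemma}

\begin{proof}
For $z=iy$ we have $\zeta=-i\rho$ with $0<\rho<1$, and $\kappa_n=-it_n$ with $t_n=q_n/\sqrt{y^2+4}$. Formula \eqref{schur} becomes
\begin{equation}\label{rec}
g_n=-\rho^2\,\Pi_n(g_{n+1}),\qquad \Pi_n(g)=g+\frac{it_n(1-g)^2}{1+it_n(1-g)} .
\end{equation}
The map $\Pi_n$ is an automorphism of $\DD$, because $1/(1-\Pi_n(g))=1/(1-g)+it_n$. So $|g_n|<1$, and each factor of $\Delta$ in \eqref{schur} is within $1/2$ of $1$. From now on $0<y<1$, so that $1-\rho$ is comparable with $y$. Put $\xi_n=\re g_n$. Then $\arg\Delta(iy)=\sum t_n(1-\xi_{n+1})+O(\|q\|^2)$, and by \eqref{phi}
\begin{equation}\label{phixi}
\phi(y)=\sum q_n\xi_{n+1}(y)+O(\|q\|^2).
\end{equation}

Introduce the maximal functions
$$
M_n=\sup_{L\ge1}\frac1L\sum_{n\le j<n+L}|q_j|,\qquad
M'_n=\sup_{L\ge1}\frac1L\sum_{n\le j<n+L}v_j .
$$
By \eqref{phixi} and the Hardy--Littlewood inequality, it is enough to prove that
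\begin{equation}\label{point}
\int_0^1|\xi_n(y)|\,dy\le C\epsilon M_n+C_\epsilon M'_n .
\end{equation}

From \eqref{rec} we have $|g_j|\le\rho^2(|g_{j+1}|+C|q_j|)$ and
\begin{equation}\label{one}
\xi_j=-\rho^2\bigl\{\xi_{j+1}+2t_j(1-\xi_{j+1})\im g_{j+1}\bigr\}+O(q_j^2).
\end{equation}
Iterating these two relations we get
\begin{equation}\label{large}
|\xi_n|\le C\sum_{n\le j\le l}\rho^{2(l-n)}|q_jq_l|
\le C\Bigl(\sum_{j\ge n}\rho^{j-n}|q_j|\Bigr)^2\le C\frac{M_n^2}{y^2}.
\end{equation}

Next, apply \eqref{one} twice and use $g_{j+1}=-\rho^2g_{j+2}+O(q_{j+1})$:
$$
\xi_j=\rho^4\bigl\{\xi_{j+2}+2(t_j+t_{j+1})\im g_{j+2}\bigr\}
+O\bigl((|q_j|+|q_{j+1}|)|\xi_{j+2}|+q_j^2+q_{j+1}^2\bigr).
$$
Thus every solution of \eqref{rec} in $\DD$ satisfies
$$
|\xi_j|\le(1+C|q_j|+C|q_{j+1}|)\,|\xi_{j+2}|+Cv_j .
$$
For the solution $\tilde g_j$, $j\le n+2L$, with $\tilde g_{n+2L}=0$, this gives $|\re\tilde g_n|\le CLM_n'e^{CLM_n}$.

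To compare $g_n$ with $\tilde g_n$, keep the maps $\Pi_j$ fixed and replace $-\rho^2$ in \eqref{rec} by a variable $s\in\DD$. Then $g_n-\tilde g_n$ is analytic in $s$, is bounded by $2$, and vanishes at $s=0$ to order at least $2L$. By the Schwarz lemma, $|g_n-\tilde g_n|\le2\rho^{4L}$ at $s=-\rho^2$. Taking $L=\lceil T/y\rceil$ with $T\ge1$, we obtain
\begin{equation}\label{mid}
|\xi_n|\le2e^{-T/C}+CT\,\frac{M_n'}{y}\,e^{CTM_n/y}.
\end{equation}

Choose $T$ with $e^{-T/C}\le\epsilon^2$. Use $|\xi_n|\le1$ for $y\le\epsilon M_n$, use \eqref{large} for $y\ge M_n/\epsilon$, and use \eqref{mid} in between. This gives \eqref{point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
The conditions are necessary by the theorem of Killip and Simon. Assume that they hold. By Theorem \ref{rakh}, $q_n\to0$. Fix $m\ge1$ such that $|q_n|\le1/2$ for $n\ge m$. Let $q^N$ be the potential on $\ZZ$ that equals $q$ on $[m,N)$ and vanishes elsewhere. Let $\Delta_N$, $\lambda_N$, $\phi_N$, $v^N$ be the corresponding objects. We first show that
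\begin{equation}\label{left}
\sup_N\lambda_N((-\infty,0])<\infty .
\end{equation}

Deleting the sites $m-1$ and $N$ from $J_0+q^N$ leaves two free half lines and a finite section of $J$. So below any $x<-2$ this operator has at most two more eigenvalues than $J$. Its norm is bounded uniformly in $N$. Hence the first condition in \eqref{halfks} bounds $\lambda_N((-\infty,-2])$.

On $(-2,0)$ apply \eqref{hyp} with $w_k=r_k(x+i0)$, the resolvent functions of the original operator. Let $u_n(z)=\langle(J-z)^{-1}e_0,e_n\rangle=(-1)^nr_0\cdots r_n$. By \eqref{ric}, $\im r_0=|u_{n-1}|^2\im r_n$ a.e. on $(-2,0)$. Therefore
$$
2\cosh d(r_n,i)=\frac{1+|r_n|^2}{\im r_n}=\frac{|u_{n-1}|^2+|u_n|^2}{\pi\sigma'_{a.c.}} .
$$
Each $u_n$ is the Cauchy transform of a measure of variation at most one. By Kolmogorov's inequality, $\int_{-2}^0|u_n(x+i0)|^{1/2}dx\le C$. Together with the second condition in \eqref{halfks}, this shows that $\int_{-2}^0d(r_n,i)\sqrt{4-x^2}\,dx$ is bounded in $n$. The function $d(i,-\zeta)$ is integrable, so \eqref{left} follows.

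Suppose now that $S_N=\|q^N\|^2\to\infty$. Since $q_n\to0$, the second rule in \eqref{sum} gives $\int x\,d\lambda_N=o(S_N)$. The supports of the measures $\lambda_N$ are uniformly bounded, so \eqref{left} yields
$$
\int|x|\,d\lambda_N=o(S_N),\qquad \int x^2d\lambda_N=o(S_N).
$$
The third rule in \eqref{sum} then gives $\|v^N\|^2=o(S_N)$. By Lemma \ref{alt}, for fixed $\eta$ and $\epsilon$,
$$
\int_0^\eta\phi_N\,dy\le C(\eta+\epsilon)S_N+o(S_N).
$$
On the other hand, $\arctan(\eta/x)\ge\pi/2-x/\eta$ for $x>0$. So \eqref{jump}, \eqref{left} and the first rule in \eqref{sum} give
$$
\int_0^\eta\phi_N\,dy\ge\frac\pi4S_N-o(S_N).
$$
For small $\eta$ and $\epsilon$ these two bounds are incompatible. Hence $q\in l^2$.
\end{proof}

\section{Finite dimensional inverse problem}\label{s4}

In this section $J=J_0+q$ is a finite matrix on the sites $0,\dots,n-1$, and vectors are real. A probability measure with $N$ atoms depends on $2N-1$ parameters. We show that the same number of sites is enough.

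\begin{theorem}\label{fin}
Let $\nu$ be a probability measure consisting of $N$ atoms in $(-2,0)$. There is a matrix $J_0+q$ of size $2N-1$ such that $\sigma=c\nu$ on $(-\infty,0]$ for some $c>0$.
\end{theorem}

The length of the interval enters through the following lemma.

\begin{lemma}\label{pairs}
Let $D$ be diagonal, $0\le D\le1$, let $K(z)=J-zD$, and assume that $K(-2)\ge0$. Split the sites into pairs of neighbors, leaving out one even site $k$ if $n$ is odd. Let $\mathcal K$ be the space of vectors whose two entries on each pair are equal. Then for $0\le\delta\le2$
\begin{equation}\label{pair}
\langle K(-\delta)u,u\rangle\ge\delta\|u\|^2-2u_k^2,\qquad u\in\mathcal K,
\end{equation}
where the last term is absent for even $n$. If $K(-2)>0$, then $K(0)$ has at most $\lceil n/2\rceil$ nonpositive eigenvalues.
\end{lemma}

\begin{proof}
Let $P$ interchange the two sites of each pair and annihilate $e_k$. The matrix $K(-2)-2P$ differs from $K(-2)$ only in the signs of some off--diagonal entries. So the two are conjugate by a diagonal matrix of signs, and $K(-2)\ge2P$. On $\mathcal K$ we have $\langle Pu,u\rangle=\|u\|^2-u_k^2$. Since $K(-\delta)\ge K(-2)-(2-\delta)$, we get \eqref{pair}. If $K(-2)>0$, the inequality is strict for $u\ne0$, and $K(0)$ is positive on a subspace of dimension $\lfloor n/2\rfloor$.
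\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
We deform the problem into the inverse problem for Jacobi matrices. Let $n=2N-1$ and
$$
D={\rm diag}(1,\tau,1,\tau,\dots,1),\qquad 0\le\tau\le1 .
$$
Suppose that $K(-2)>0$. Then $K(x)u=0$ is a self--adjoint eigenvalue problem with a tridiagonal matrix. The roots of $\det K$ are real, simple and greater than $-2$. The number of roots below $x$ equals the number of negative eigenvalues of $K(x)$. The null vectors have $u_0\ne0$ and are $D$--orthogonal. The Herglotz function $r(z)=\langle K(z)^{-1}e_0,e_0\rangle$ has the mass $u_0^2/\langle Du,u\rangle$ at each root.

Let $\Omega$ be the relatively open set of $(\tau,q)\in[0,1]\times\RR^{2N-1}$ such that $K(-2)>0$ and $K(0)$ has $N$ negative eigenvalues. By Lemma \ref{pairs}, on $\Omega$ there are exactly $N$ roots in $(-2,0)$ and none at $0$. Let $c$ be the sum of their masses, and let $\Psi(\tau,q)$ be the probability measure obtained by dividing these masses by $c$. In the coordinates given by positions and weights, $\Psi$ is a continuous map of $\Omega$ into $\RR^{2N-1}$.

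Let $\tau=0$. Then $K(-2)>0$ forces $q_{2j+1}>0$. Eliminating the odd sites turns $K(z)$ into $\tilde J-z$. Here $\tilde J$ is the $N\times N$ Jacobi matrix with off--diagonal entries $-1/q_{2j+1}$ and diagonal entries $q_{2j}-1/q_{2j-1}-1/q_{2j+1}$, where terms with missing sites are omitted. This identifies the slice $\tau=0$ of $\Omega$ with the set of all Jacobi matrices with negative off--diagonal entries and spectrum in $(-2,0)$. Moreover, $\Psi(0,q)$ is the spectral measure of $\tilde J$. So $\Psi(0,\cdot)$ is a homeomorphism onto the set of probability measures with $N$ atoms in $(-2,0)$, and its Brouwer degree over $\nu$ is $\pm1$.

If $\Psi^{-1}(\nu)$ is compact, the degree of $\Psi(\tau,\cdot)$ over $\nu$ does not depend on $\tau$. Then $\nu$ has a preimage with $\tau=1$, which is our assertion. To prove compactness, fix $\delta>0$ such that the atoms of $\nu$ lie in $(-2+\delta,-\delta)$. We need two bounds on $\Psi^{-1}(\nu)$.

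First, $c\ge\delta/2$. Take $k=0$ in Lemma \ref{pairs}. The space $\mathcal K$ and the span of the null vectors at the $N$ negative roots both have dimension $N$. So they contain a common vector $u\ne0$. For this vector $\langle K(-\delta)u,u\rangle\le0$, and $u_0^2\le c\langle Du,u\rangle\le c\|u\|^2$ by the Cauchy--Schwarz inequality. Now \eqref{pair} gives $\delta\le2c$.

Second, $q_k<2/\delta$ for even $k$. Write $u\in\mathcal K$ as $u_ke_k+u'$ and apply \eqref{pair} to $u'$:
$$
\langle K(-\delta)u,u\rangle\ge q_ku_k^2-2\sqrt2\,|u_k|\,\|u'\|+\delta\|u'\|^2\ge\Bigl(q_k-\frac2\delta\Bigr)u_k^2 .
$$
If $q_k\ge2/\delta$, then $K(-\delta)$ is nonnegative on a subspace of dimension $N$. This is impossible, since it has $N$ negative eigenvalues.

Take a sequence in $\Psi^{-1}(\nu)$. We may assume that $\tau$ converges and that each $q_j$ converges in $[-2,+\infty]$. Suppose that some limit is infinite, and let $l$ be the first such index. By the second bound $l$ is odd, so $l\le2N-3$. The function $r=r_0$ is computed from
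$$
r_j=\frac1{q_j-D_{jj}z-r_{j+1}},\qquad r_{2N-1}=0 .
$$
Since $l+1$ is even, $|r_{l+1}|\le1/\im z$, and so $r_l\to0$ in $\CC_+$. Hence $r$ converges to the corresponding function of the limit of the upper $l\times l$ section.

This limit section satisfies $K(-2)\ge\delta D$. A null vector of $K(-2)$ would have $u_0=0$, and so would vanish. Thus $K(-2)>0$, and by Lemma \ref{pairs} the limit of $r$ has at most $(l+1)/2\le N-1$ poles in $(-2,0)$. But by the first bound it has a pole at every atom of $\nu$, a contradiction.

So all limits are finite. The same argument shows that $K(-2)>0$ in the limit, and $\det K$ still vanishes at the atoms of $\nu$. Therefore the limit lies in $\Omega$, and by continuity in $\Psi^{-1}(\nu)$.
\end{proof}

\section{Proof of the Main Theorem}\label{s5}

We will let $N\to\infty$ in Theorem \ref{fin}. The bound $c\ge\delta/2$ is lost when the atoms approach the origin, and the next two lemmas replace it.

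Call a matrix $J=J_0+q$ of size $2N-1$ \emph{admissible} if $J>-2$ and $J$ has $N$ negative eigenvalues. The matrices in Theorem \ref{fin} are admissible. Fix an admissible $J$ with $N\ge2$, and put
$$
h_k(z)=-\frac1{r_{2k}(z)}=z-q_{2k}+r_{2k+1}(z),\qquad
T_k(w)=-q_{2k}+\frac1{q_{2k+1}+1/w} .
$$
Each $T_k$, $k<N-1$, is an automorphism of $\CC_+$. Let $I_k$ be the set of real $w$ such that $J^{(2k)}$ becomes admissible when $w$ is added to its first diagonal entry. Thus $0\in I_0$.

\begin{lemma}\label{int}
For $0\le k\le N-1$, the set $I_k$ is the nonempty interval $(h_k(-2),h_k(0))$. Its left endpoint is negative and its length is at most $2$. For $k<N-1$ we have $I_k\subset T_k(I_{k+1})$. Moreover,
\begin{equation}\label{q1}
q_1<\frac1{q_0}-\frac12\qquad\text{if}\quad q_0>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in I_k$, and let $\hat J$ be the corresponding admissible matrix, of size $2n-1$ with $n=N-k$. Deleting any even site from $\hat J$ leaves two blocks of even size, possibly empty. Together they have at least $n-1$ negative eigenvalues. By Lemma \ref{pairs}, in each block exactly half of the eigenvalues are negative and the rest are positive.

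Delete the first site. We see that $J^{(2k+1)}$ is invertible and has $n-1$ negative eigenvalues. Taking Schur complements at $z=-2$ and $z=0$, we get $I_k=(h_k(-2),h_k(0))$. Here $h_k(-2)<0$ because $J>-2$. By \eqref{pair} with $\delta=0$, adding $2$ to the first diagonal entry makes $\hat J$ nonnegative on a subspace of dimension $n$. So $w+2\notin I_k$, and $|I_k|\le2$.

Now let $n\ge2$ and delete the third site. We see that the upper $2\times2$ block $B$ of $\hat J$ satisfies $\det B<0<\det(B+2)$. Eliminating this block from $\hat J-z$ leaves $J^{(2k+2)}-z$ with the number
$$
m(z)=\frac{\alpha-z}{\det(B-z)},\qquad \alpha=q_{2k}+w,
$$
subtracted from its first diagonal entry. The resulting matrix is positive for $z=-2$ and has $n-1$ negative eigenvalues for $z=0$. Since
$$
m(-2)-m(0)=-\frac{2(\alpha+1)^2}{\det B\,\det(B+2)}\ge0,
$$
we conclude that $w'=-m(0)\in I_{k+1}$. A direct calculation gives $T_k(w')=w$. This proves the inclusion, and by induction all $I_k$ are nonempty.

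For $k=0$ and $w=0$ we have $w'=q_0/(1-q_0q_1)<2$ and $1-q_0q_1>0$. This gives \eqref{q1}.
\end{proof}

\begin{lemma}\label{cone}
If $J$ is admissible, $N\ge2$ and $q_0>-1/2$, then
\begin{equation}\label{est}
\int\frac{x-y^2/2}{x^2+y^2}\,d\sigma(x)\le\frac1{q_0+1/2},\qquad y>0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $y>0$. For an interval $I=(\alpha,\beta)$ and a point $w=u/v$ of the closed upper half plane put
$$
Q=\frac{|u|^2-(\alpha+\beta)\re u\bar v+\alpha\beta|v|^2}{\beta-\alpha},\qquad F=\im u\bar v .
$$
Call $w$ \emph{good for} $I$ if $Q+\frac y2F\ge0$. For $w\in\CC_+$, the ratio $Q/F$ is the cotangent of the angle under which $I$ is seen from $w$. So $w$ is good if and only if the harmonic measure of $I$ at $w$ is at most $\frac12+\frac1\pi\arctan\frac y2$. In this form the property makes sense for any arc of $\RR\cup\{\infty\}$. It passes to subarcs and is invariant under automorphisms of $\CC_+$.

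Let $R$ be the map that first replaces $u$ by $u+iyv$, and then $v$ by $v-iyu$ with the new $u$. Thus $1/R(w)=1/(w+iy)-iy$. We claim that $R$ preserves goodness when $|I|\le2$. Let $F_0\le F_1\le F_2$ and $Q_0,Q_1,Q_2$ be the values before, between and after the two steps. Neither step changes $\re u\bar v$, and
\begin{equation}\label{steps}
Q_1=Q_0+\frac{y(F_0+F_1)}{\beta-\alpha},\qquad
Q_2=Q_1+\frac{\alpha\beta\,y(F_1+F_2)}{\beta-\alpha}.
\end{equation}
Here $1/(\beta-\alpha)\ge1/2$ and $\alpha\beta/(\beta-\alpha)\ge-(\beta-\alpha)/4\ge-1/2$. Hence $Q_2+\frac y2F_2\ge Q_0+\frac y2F_0$, as claimed.

Put $w_k=h_k(iy)-iy$. By \eqref{ric}, $w_k=T_k(R(w_{k+1}))$. The point $w_{N-1}=-q_{2N-2}$ is an endpoint of $I_{N-1}$, so it is good for $I_{N-1}$. By Lemma \ref{int} and descending induction, $w_k$ is good for $T_k(I_{k+1})$, and hence for $I_k$. In particular, $w_0$ is good for the arc $T_0(I_1)$.

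This arc contains $I_0$, and so contains $0$. Its endpoints are $h_0(0)>0$ and
$$
T_0(h_1(-2))=-q_0+\frac1{a-2},\qquad a=\frac1{r_1(-2)}>0 .
$$
Put $b=q_0+1/2$. If $a<2$, the second endpoint is less than $-b$. If $a=2$, it is infinite. If $a>2$, it exceeds $h_0(-2)=-q_0-2+1/a$; since it is not in $I_0$, it is positive. In all cases the arc contains $(-b,0)$.

Thus $w_0$ is good for $(-b,0)$. By the first formula in \eqref{steps}, so is $h=w_0+iy=-1/r(iy)$. That is,
$$
|h|^2+b\re h+\frac{by}2\im h\ge0 .
$$
Dividing by $b|h|^2$ we get $\re r(iy)-\frac y2\im r(iy)\le1/b$, which is \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\nu$ is a probability measure. Choose probability measures $\nu_j$ with finitely many atoms in $(-2,0)$ that converge weakly to $\nu$. The number of atoms tends to infinity. Theorem \ref{fin} gives admissible matrices with potentials $q^j$ and spectral measures $\sigma_j$ such that $\sigma_j=c_j\nu_j$ on $(-\infty,0]$. Passing to a subsequence, we have $c_j\to c\in[0,1]$ and $q_n^j\to q_n\in[-2,+\infty]$ for every $n$.

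\emph{Case 1: $q_0<\infty$.} Let $J$ be the operator with potential $q$, cut off before the first infinite entry if there is one. Then $\sigma_j$ converges weakly to the spectral measure $\sigma$ of $J$. If all entries are finite, this is strong resolvent convergence. Otherwise it follows from \eqref{ric}, since $q_n^j\to\infty$ implies $r^j_n\to0$. Hence $\sigma=c\nu$ on $(-\infty,0)$.

Suppose that $c=0$. Then $\sigma$ lives on $[0,\infty)$, so $q_0=\int x\,d\sigma\ge0$. Also, the restrictions of $\sigma_j$ to $(0,\infty)$ converge to $\sigma$. Consider the bounded function
$$
k_\epsilon(x)=\frac1\epsilon\int_0^\epsilon\frac{x-y^2/2}{x^2+y^2}\,dy,\quad x\ne0,\qquad
k_\epsilon(0)=\frac\pi{2\epsilon}-\frac12 .
$$
It is continuous on $[0,\infty)$. Average \eqref{est} for $\sigma_j$ over $0<y<\epsilon$. Since $\sigma_j(\{0\})=0$ and $c_j\to0$, in the limit we obtain
$$
\int k_\epsilon\,d\sigma\le\frac1{q_0+1/2}.
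$$
On $[0,\infty)$ we have $k_\epsilon\ge-1/2$, and $k_\epsilon(x)\to1/x$ as $\epsilon\to0$, where $1/0=+\infty$. By Jensen's inequality and the Fatou Lemma,
$$
\frac1{q_0}\le\int\frac{d\sigma}x\le\frac1{q_0+1/2},
$$
which is impossible. So $c>0$. Since $\nu$ has infinite support, $J$ is an infinite matrix, and \eqref{goal} holds.

\emph{Case 2: $q_0=\infty$.} By \eqref{q1}, $q_1\le-1/2$. Now let $J$ be the operator with potential $q_1,q_2,\dots$, cut off as before, and let $r$ and $\sigma$ be its resolvent function and spectral measure. Then $r_1^j\to r$, and by \eqref{ric}
$$
(q_0^j)^2r_0^j(z)-q_0^j=\frac{q_0^j\,(z+r_1^j(z))}{q_0^j-z-r_1^j(z)}\longrightarrow z+r(z),\qquad z\in\CC_+ .
$$
Therefore $(q_0^j)^2\sigma_j\to\sigma$ on continuous functions with compact support. On $(-\infty,0)$ these measures are multiples of $\nu_j$. So $\sigma=c'\nu$ there for some finite $c'\ge0$. Since $\int x\,d\sigma=q_1<0$, we have $c'>0$. Again $J$ is infinite, and \eqref{goal} holds.

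Finally, \eqref{goal} implies $J\ge-2$. So (a), (b) and (c) follow from the theorem of Simon and Spencer, Theorem \ref{rakh} and Theorem \ref{half}, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition \eqref{sz} is necessary by the theorem of Killip and Simon, and sufficient by Theorem \ref{main}. For the second assertion, add Lebesgue measure on $[-2,0)$ to the given singular measure. For the third, add Lebesgue measure on $[-\epsilon,0)$ and use (a).
\end{proof}

\section{Appendix: the length of the interval is sharp}

Let $0<\epsilon<2$.

\subsection{Theorem \ref{main} fails on $[-2,\epsilon)$}
Let $\nu$ be Lebesgue measure on $[-2,0]$, and suppose that $\sigma=c\nu$ on $(-\infty,\epsilon)$ with $c>0$. By Theorem \ref{rakh}, $q_n\to0$. Then the spectrum contains $[-2,2]$, although $\sigma((0,\epsilon))=0$. So no such potential exists.

\subsection{Theorem \ref{rakh} fails on $[-2,-\epsilon]$}
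Let $q_n=\sqrt{4+t^2}-2+(-1)^nt$ with $t>0$. The lower band of this periodic potential is $[-2,\sqrt{4+t^2}-2-t]$, and $\sigma'_{a.c.}>0$ inside it. For small $t$ the band contains $[-2,-\epsilon]$, but $q_n\not\to0$.

\subsection{Theorem \ref{half} fails on $[-2,-\epsilon]$, even for decaying potentials}
If $q\in l^4$ and $\{q_n+q_{n+1}\}\in l^2$, then $\sum(|x_k|-2)^{3/2}<\infty$ and
$$
\int_{-2}^2x^2\log\sigma'_{a.c.}(x)\sqrt{4-x^2}\,dx>-\infty .
$$
This is the sum rule with the weight $x^2$, see \cite{LNS} and \cite[Appendix]{NPVY}. Hence the potential $q_n=(-1)^n(n+1)^{-1/3}$ satisfies \eqref{halfks} with the integral taken over $[-2,-\epsilon]$. It is not square summable.

\end{document}
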